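# A dark confinement scale fixed by group theory in SO(10) × SO(10)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mirror grand unified theories can explain why dark baryons have a mass close to that of the proton. In asymmetric symmetry breaking models the two sectors pass through different intermediate gauge groups, and the ratio of their confinement scales is a power of an adjustable ratio of breaking scales. We construct a renormalizable supersymmetric $SO(10)\times SO(10)$ model without this freedom. None of its supersymmetric vacua is mirror symmetric. Whenever both sectors reach the standard model group, one does so through $SU(4)\times SU(2)\times U(1)$ and the other through $SU(3)\times SU(2)\times SU(2)\times U(1)$. We obtain these vacua and all heavy thresholds in closed form. The holomorphic color scales are in the ratio $3:1$ to all orders in perturbation theory, whatever the breaking scales and couplings. For equal low energy thresholds, the one-loop ratio of confinement scales is $3^{1/3}\simeq1.44$, or $5.09$ if each sector also contains a heavy $\mathbf{120}$. This model needs the usual tuning of the Higgs doublet masses. A second model needs no such tuning, and its ratio tends to a fixed power of 5 as the breaking scales separate.

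## I. Introduction

Measurements of the cosmic microwave background give $\Omega_{DM}\simeq5.4\,\Omega_{VM}$ for the densities of dark and visible matter [1]. Asymmetric dark matter models account for part of this coincidence by relating the two number densities [2]. A full explanation must also relate the particle masses. Mirror models do so by making dark matter a baryon of a second QCD, whose coupling equals ours at high energy [3].

Lonsdale and Volkas [4] introduced *asymmetric symmetry breaking* (ASB), in which a mirror symmetric $G\times G$ theory is forced into a vacuum that treats the sectors differently. Lonsdale [5] developed this for $SO(10)\times SO(10)$. There the sectors have different gauge groups between an intermediate scale $M_I$ and the unification scale $M_X$, and their couplings run in parallel below $M_I$. The confinement scales then obey

$$\frac{\Lambda_D}{\Lambda_V}=\left(\frac{M_X}{M_I}\right)^{(B_D-B_V)/B_0},\tag{1}$$

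where $B_{V,D}$ are the one-loop coefficients in the intermediate range and $B_0$ is that of QCD. Two problems remained. The ratio $M_X/M_I$ is free, so the dark matter mass is fitted. Also, the explicit potential of Ref. [5] covers only the first breaking step, so the spectrum that controls the running was not determined.

Later work has broken the mirror symmetry at low energy [6] or through soft masses in $SU(5)\times SU(5)$ [7]. Other approaches use infrared fixed points [8], a common parent group for the two color forces [9], or an extended color group with an exchange symmetry [10]. As far as we know, the splitting of the scales in all of these is set by a continuous input. In Ref. [7], for example, $\Lambda_D$ grows as the $9/25$ power of a free breaking scale. Discrete abundance ratios have been obtained by other mechanisms, in which dark matter is not a dark baryon [11].

In this work we solve both problems within the setting of Ref. [5]. We give a complete supersymmetric model in which Eq. (1) is replaced by

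$$\frac{\Lambda_D}{\Lambda_V}=R^{1/9},\qquad R=27\left(\frac32\right)^{n}.\tag{2}$$

The integer $n$ is the total Dynkin index of any optional heavy multiplets, and is zero in the minimal case. The value of $R$ is exact in perturbation theory. Its conversion to $\Lambda_D/\Lambda_V$ is made, as in Ref. [5], at one loop and with equal low energy thresholds.

Several ingredients come from ordinary unified theories. The spinor sector is that of Barr and Raby [12], and the $\mathbf{45}+\mathbf{54}$ sector and missing VEV mechanism are standard [13]. Lucas and Raby [14] wrote thresholds as holomorphic determinants and used $U(1)$ symmetries to restrict their dependence on the VEVs. It is also known that supersymmetric chains can leave states below the intermediate scale [15], and that unification can be insensitive to that scale [16]. Our contribution is to force two mirror sectors into inequivalent vacua of one superpotential and to show that their color scales then differ by a pure number.

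Section II sets up the matching of the color scales and Section III defines two models. Section IV finds their breaking chains, and Section V makes the breaking asymmetric. Section VI gives the heavy spectrum, from which Section VII obtains the dark QCD scale. Section VIII discusses constraints and limitations.

## II. Dimensional transmutation with heavy thresholds

We normalize Dynkin indices so that a color triplet has $T=1/2$. The $\mathbf{10},\mathbf{16},\mathbf{45},\mathbf{54},\mathbf{120}$ of $SO(10)$ then have $T=1,2,8,12,28$. A supersymmetric gauge theory has one-loop coefficient $B=3T_{\rm adj}-\sum T$ and holomorphic scale

$$\hat\Lambda^{B}=Q^{B}\exp[-8\pi^2/g_h^2(Q)].\tag{3}$$

We use the following standard results [17]. In perturbation theory, both the running of the holomorphic coupling $g_h$ and its matching across supersymmetric thresholds are exact at one loop. Integrating out chiral fields of total index $t$ and superpotential mass $m$ multiplies $\hat\Lambda^B$ by $m^t$. Integrating out massive vector multiplets of total index $t$ multiplies it by the power $-2t$ of the VEV that gives them mass.

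Consider a vacuum that breaks $SO(10)$ to the standard model group $G_{SM}$. For each representation $r$ of $G_{SM}$, let $\mathcal M_r$ be the Higgs mass matrix that pairs $r$ with $\bar r$. Let $t_r$ be the color index of $r+\bar r$, or of $r$ alone if it is real. If no broken generator transforms as $r$, we set $D_r=\det\mathcal M_r$.

Otherwise $r$ occurs exactly once among the broken generators. Acting on the VEVs with such a generator and its conjugate gives right and left null vectors $\gamma,\bar\gamma$ of $\mathcal M_r$. We then define $D_r$ through the adjugate matrix,

$$\operatorname{adj}\mathcal M_r=D_r\,\gamma\,\bar\gamma^{T}.\tag{4}$$

In both cases $D_r\neq0$ precisely when every uneaten state of type $r$ is massive. The norm of the adjugate is the product of the uneaten masses, while $|\gamma||\bar\gamma|$ is proportional to the squared vector mass. Thus $D_r$ is the combination that enters the matching, as in Ref. [14], and

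$$\hat\Lambda_3^{3}=\text{const}\times\hat\Lambda_{10}^{B_{10}}K,\qquad K=\prod_r D_r^{\,t_r}.\tag{5}$$

Here the light colored fields are three families, so $B_3=3$. The constant depends on field normalizations but not on the vacuum. Mirror symmetry equates the two scales $\hat\Lambda_{10}$, and therefore

$$R\equiv\left|\hat\Lambda_{3,D}/\hat\Lambda_{3,V}\right|^3=|K_D/K_V|.\tag{6}$$

At lower energy the gluino, the squarks and the three heavy quarks each raise the one-loop coefficient by 2, taking it from 3 to 9. The three-flavor QCD scales then satisfy

$$\frac{\Lambda_D}{\Lambda_V}=\xi R^{1/9},\qquad 
\xi^9=\frac{[m_{\tilde g}^2m_{\tilde q}^2(m_cm_bm_t)^{2/3}]_D}{[m_{\tilde g}^2m_{\tilde q}^2(m_cm_bm_t)^{2/3}]_V}.\tag{7}$$

Following Ref. [5], we isolate the effect of the breaking chains by quoting results for $\xi=1$. If every heavy state lies exactly at $M_X$ or $M_I$, Eq. (7) reduces to Eq. (1).

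A simple criterion tells us when $R$ has no free parameters. Suppose both sectors have the Higgs superpotential $W=\sum_k g_kO_k$, where $O_k$ has degree $d_{ki}$ in the multiplet $\phi_i$, and that neither vacuum leaves massless colored Higgs fields. *If the vectors $(1,d_{k1},d_{k2},\dots)$ are linearly independent, then $R$ is independent of all the nonzero couplings $g_k$.*

To prove this, take logarithms of the couplings. Linear independence implies that any other choice has the form $W'(\phi)=z_0W(z_1\phi_1,z_2\phi_2,\dots)$. The stationary points of $W'$ are those of $W$ divided by the $z_i$. Each mass matrix becomes $z_0\,z\mathcal M_rz$, with $z$ diagonal, and each null vector is multiplied by $z^{-1}$. Hence

$$K'=z_0^{\sum_iT_i-5}\prod_iz_i^{2T_i}\;K,\tag{8}$$

where $5=8-3$ is the index of the massive vectors. The only D-term that can be disturbed belongs to the broken $U(1)$ commuting with $G_{SM}$. A complexified gauge transformation restores it, and leaves $K$ unchanged because this $U(1)$ has no color anomaly. The factor in Eq. (8) is the same in both vacua, so it cancels in $R$.

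## III. SO(10) × SO(10) models

Each sector contains a $\mathbf{45}$ called $A$, a $\mathbf{54}$ called $S$, two pairs $C,\bar C$ and $C',\bar C'$ of $\mathbf{16}+\overline{\mathbf{16}}$, and singlets $Y,N_1,N_2$. The $\mathbb Z_2$ exchanges the sectors, so both have the superpotential $W_{AS}+W_C+W_H$, with

$$W_{AS}=\tfrac14\operatorname{Tr}\left(XA^2+\kappa SA^2+mS^2+\tfrac23\lambda S^3\right),\tag{9}$$

$$W_C=Y(\bar CC-v^2)+\eta_1\bar C'(A+N_1)C+\eta_2\bar C(A+N_2)C'.\tag{10}$$

Traces are taken in the vector representation. Parameters are complex and nonzero unless stated otherwise, and we write $\eta^2=\eta_1\eta_2$.

In **Model I**, $X$ is a mass parameter and $\lambda=0$. The Higgs doublets lie in a single $\mathbf{10}$, with

$$W_H=\tfrac12H\cdot(m_H\pm h'\chi+hS)H.\tag{11}$$

The upper sign belongs to the visible sector, and $\chi$ is a mirror-odd singlet introduced in Section V. The nine terms of Eqs. (9) and (10) meet the criterion of Section II. The three couplings of $W_{AS}$ can be absorbed in $z_0,A,S$, and the six of $W_C$ in $Y,C,C',\bar C',N_1,N_2$.

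In **Model II**, $\lambda\ne0$ and $X$ is a singlet field of each sector, with the additional term $-\frac32w^2X$. The doublets lie in two $\mathbf{10}$'s with the Dimopoulos–Wilczek couplings [13],

$$W_H=hH_1\cdot AH_2+\tfrac12m_HH_2\cdot H_2.\tag{12}$$

Either model may also contain *spectators*, meaning $\mathbf{10}$'s or $\mathbf{120}$'s $\Phi$ whose only superpotential coupling is $\Phi S\Phi$. Their total index in each sector is $n$.

The three matter $\mathbf{16}$'s couple to $H$ or $H_1$. They are odd under a matter parity, which we take to be unbroken, so they do not mix with the Higgs fields. Operators quadratic in the matter fields, such as those for right-handed neutrino masses, do not enter $K$.

## IV. Complete breaking chains

We now find the supersymmetric vacua of one sector that preserve $G_{SM}$. Choose a basis $e_{\pm i}$, $i=1,\dots,5$, of the vector representation with $e_i\cdot e_{-j}=\delta_{ij}$. The singlet parts of $A$ and $S$ are diagonal, with eigenvalues $\pm a_i$ and $s_i$ on $e_{\pm i}$, where

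$$(a_i)=(a,a,a,b,b),\qquad(s_i)=(2s,2s,2s,-3s,-3s).\tag{13}$$

Each spinor has one singlet, and we call these $c,\bar c,c',\bar c'$. The singlet of the $\mathbf{16}$ has $A$-eigenvalue $-\Sigma/2$, with $\Sigma=3a+2b$. The $\mathbf{10}$ and $\mathbf{120}$ contain no singlets. Nonsinglet F-terms vanish by symmetry, so it suffices to extremize

$$\begin{aligned}W={}&\tfrac32(X+2\kappa s)a^2+(X-3\kappa s)b^2+15ms^2-10\lambda s^3\\&+Y(\bar cc-v^2)+\eta_1\bar c'c\,(N_1-\Sigma/2)+\eta_2\bar cc'(N_2-\Sigma/2).\end{aligned}\tag{14}$$

The F-terms of $Y$, then $N_{1,2}$, then the primed spinors, and finally $c$ give

$$\bar cc=v^2,\qquad c'=\bar c'=0,\qquad N_1=N_2=\Sigma/2,\qquad Y=0.\tag{15}$$

The diagonal matrices $A$ and $S$ do not contribute to the D-terms, which therefore fix $c=\bar c=v$ up to a gauge transformation. The remaining conditions are

$$(X+2\kappa s)a=0,\qquad(X-3\kappa s)b=0,\qquad\kappa(a^2-b^2)=-10s(m-\lambda s).\tag{16}$$

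In Model I, $a$ and $b$ cannot both be nonzero, since that would require $X=0$. If both vanish, then $s=0$ and $SU(5)$ is unbroken. Up to the sign of $A$, there are thus exactly two vacua with unbroken group $G_{SM}$:

$$\begin{aligned}\mathrm P:&\quad a=0,&&s=X/(3\kappa),&&b^2=10mX/(3\kappa^2),\\ \mathrm L:&\quad b=0,&&s=-X/(2\kappa),&&a^2=5mX/\kappa^2.\end{aligned}\tag{17}$$

The tensor VEVs set $M_X$, while $M_I\sim|v|$ is an independent parameter. For $M_I\ll M_X$ the chains are

$$\begin{aligned}\mathrm P:&\quad SO(10)\to SU(4)\times SU(2)_L\times U(1)_R\to G_{SM},\\ \mathrm L:&\quad SO(10)\to SU(3)\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}\to G_{SM}.\end{aligned}\tag{18}$$

In Model II, Eq. (12) leaves a massless pair of doublets precisely when $b=0$, so we keep to vacua of type L. The F-term of $X$ gives $a^2=w^2$, and Eq. (16) gives

$$X=-2\kappa s,\qquad10\lambda s^2-10ms-\kappa w^2=0.\tag{19}$$

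Take $M_X\sim|m/\lambda|$ well above $M_I\sim|w|\sim|v|$. One root is then $s\simeq m/\lambda$, for which the sector passes through $SU(4)\times SU(2)\times SU(2)$. The other is $s\simeq-\kappa w^2/(10m)$, for which $SO(10)$ survives down to $M_I$.

## V. Asymmetric symmetry breaking

So far the two sectors could choose the same vacuum. To prevent this we add mirror-odd singlets $Y_1,\chi,\psi$ and a mirror-even singlet $Y_2$, with

$$W_\times=Y_1\left(\operatorname{Tr}S_V^2-\operatorname{Tr}S_D^2-M\chi\right)+Y_2(\chi\psi-M^2).\tag{20}$$

The F-term of $Y_2$ requires $\chi\neq0$, and that of $Y_1$ then gives

$$\operatorname{Tr}S_V^2\neq\operatorname{Tr}S_D^2.\tag{21}$$

No supersymmetric vacuum is mirror symmetric, for any values of the couplings. Configurations with identical sectors approach zero energy only at infinite field values.

The F-term of $\psi$ gives $Y_2=0$. Since $H=0$ in our vacua, the F-term of $\chi$ gives $Y_1=0$. The equations of Section IV are therefore unchanged. Conversely, any pair of their solutions obeying Eq. (21) extends uniquely to a vacuum of the full theory, with $\chi=60(s_V^2-s_D^2)/M$ and $\psi=M^2/\chi$. These vacua have zero energy and so are global minima. No soft terms are needed to produce them.

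It follows that every vacuum of Model I with unbroken $G_{SM}\times G_{SM}$ has one sector in P and the other in L. We identify the P sector as visible. One pair of doublets is kept light in each sector by choosing $m_H$ and $h'$ such that

$$m_H+h'\chi=3hs_V,\qquad m_H-h'\chi=3hs_D.\tag{22}$$

This is the usual doublet–triplet tuning, made once per sector. The triplet in $H$ then has mass $D_H=5hs$.

In Model II, Eq. (21) places the sectors at different roots of Eq. (19). No tuning is needed, and the triplet determinant is $|D_H|=|h^2w^2|$ in both sectors.

## VI. The supersymmetric spectrum

The mass matrices are derived in Appendix A. In terms of

$$m_6=m+4\lambda s,\qquad m_Q=m-\lambda s,\qquad m_W=m-6\lambda s,\tag{23}$$

they give the factors in Table I.

| $r$ | $U(1)$ index | $SU(2)$ index | $t_r$ | $D_r$ |
|---|---|---|---|---|
| $(8,1,0)$ | 0 | 0 | 3 | $(X+2\kappa s)m_6-\kappa^2a^2$ |
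| $(6,1,-\frac23)$ | 16/5 | 0 | 5 | $m_6$ |
| $(3,2,-\frac56)$ | 5 | 3 | 2 | $m_Q/(a-b)^2$ |
| $(3,2,\frac16)$ | 1/5 | 3 | 2 | $\eta^2m_Q$ |
| $(\bar3,1,-\frac23)$ | 8/5 | 0 | 1 | $\eta^2$ |
| $(\bar3,1,\frac13)$ | 2/5 | 0 | 1 | $4\eta^2(a+b)^2D_H$ |
| $(1,3,0)$ | 0 | 2 | 0 | $(X-3\kappa s)m_W-\kappa^2b^2$ |
| $(1,3,1)$ | 18/5 | 4 | 0 | $m_W$ |
| $(1,1,1)$ | 6/5 | 0 | 0 | $\eta^2$ |
| $(1,2,-\frac12)$ | 3/5 | 1 | 0 | $\eta^2(3a+b)^2$ |

*Table I. Threshold factors, up to sign, omitting spectators and the light doublet pair. Indices include the conjugate of each complex representation, and hypercharge indices have the $SU(5)$ normalization.*

In the P and L vacua every entry is nonzero when $s\,m_6m_Qm_W\neq0$, which always holds in Model I. The appendix shows that the uneaten singlets are also massive. The vacua are therefore isolated in the Higgs directions, up to gauge transformations. Each sector reduces to the minimal supersymmetric standard model (MSSM) with right-handed neutrinos.

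No entry of Table I depends on $v$. By Eq. (16), the $(3,2,-\frac56)$ entry is $\kappa/(10s)$ and the $(\bar3,1,\frac13)$ entry is $40\eta^2sm_QD_H/\kappa$ in both types of vacuum, up to sign. The octet entry is $10\kappa sm_Q$ in L and $5\kappa sm_6$ in P. Multiplying the colored entries gives

$$|K_{\rm L}|=400\left|\kappa^4\eta^8D_H\,s^2m_6^5m_Q^6\right|,\qquad|K_{\rm P}|=50\left|\kappa^4\eta^8D_H\,s^2m_6^8m_Q^3\right|.\tag{24}$$

The masses in a spectator $\mathbf{10}$ are proportional to $2s$ and $-3s$. Those in a $\mathbf{120}$ are proportional to sums of three eigenvalues of $S$, namely $6s,s,-4s,-9s$. None vanishes, so spectators multiply $K$ by $s^n$ and by a constant common to both sectors.

There are two checks. In minimal Model I, $K$ has mass dimension 14, which equals $B_3-B_{10}=3+11$ as Eq. (5) requires. Next, in the L vacuum with $\lambda=0$, the octet and weak triplet entries are in the ratio 2, and the spinor triplet and doublet entries are in the ratio $4/9$. The triplet mass that enters gauge coupling unification is therefore multiplied by $2^{5/2}\cdot4/9=32/(9\sqrt2)$. This is the factor Barr and Raby found for that vacuum [12].

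## VII. Dark QCD scale from the two vacua

In Model I we have $m_6=m_Q=m$ and $D_H=5hs$, while Eq. (17) gives $|s_D/s_V|=3/2$. Equations (6) and (24) then yield our main result,

$$R=\frac{400}{50}\left|\frac{s_D}{s_V}\right|^{3+n}=27\left(\frac32\right)^n.\tag{25}$$

The parameters $X,m,\kappa,v,\eta_1,\eta_2,h,M$, the spectator couplings and the unified gauge coupling have all dropped out.

For $n=0$ the holomorphic color scales are in the ratio $3:1$, and $\Lambda_D/\Lambda_V=3^{1/3}\simeq1.44$. With a single spectator $\mathbf{120}$,

$$\frac{\Lambda_D}{\Lambda_V}=\left(\frac{3^{31}}{2^{28}}\right)^{1/9}\simeq5.09.\tag{26}$$

This is close to the value needed for equal number densities. Each unit of $n$ changes the ratio by only 4.6%, so the agreement is not evidence for a $\mathbf{120}$. What the result shows is that the field content fixes the ratio, and that every choice with $n\le28$ puts it between 1.44 and 5.09.

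The disappearance of $M_I$ can be seen directly in the running. Between $M_I$ and $M_X$ the dark color group has $B=3$. The visible $SU(4)$ has two light pairs of $\mathbf4+\bar{\mathbf4}$ from the spinors, so it has $B=12-6-2=4$. This interval contributes a factor $M_I/M_X$ to $R$, which is the effect described by Eq. (1). However, the triplet pair in $C',\bar C'$ has only the seesaw mass $\eta^2v^2/(5\kappa s)\sim M_I^2/M_X$. The visible sector therefore has $B=2$ over an equally long logarithmic interval below $M_I$. This contributes $M_X/M_I$, and the two factors cancel.

The cancellation does not rely on $\lambda=0$. If we restore the cubic coupling in Model I, $W_{AS}$ becomes the most general renormalizable superpotential for a $\mathbf{45}$ and a $\mathbf{54}$. The values of $s$ in Eq. (17) are unchanged. With $u=\lambda X/(\kappa m)$, Eq. (24) gives

$$R=27\left(\frac32\right)^n\left|\frac{(1-2u)^5(1+u/2)^6}{(1+4u/3)^8(1-u/3)^3}\right|,\tag{27}$$

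which is still independent of $M_I$. For $n=0$, $R^{1/9}$ tends to 1.44 at small $u$ and to $(3^{14}/2^{17})^{1/9}\simeq1.49$ at large $u$. It becomes very large or very small only near the four points where a colored state is massless.

For Model II, let $x=s_V/s_D$, with the sectors labeled so that $|x|\le1$. The two roots of Eq. (19) obey $m=\lambda(s_V+s_D)$, so

$$m_Q^D=\lambda s_V,\quad m_Q^V=\lambda s_D,\quad m_6^D=\lambda s_D(5+x),\quad m_6^V=\lambda s_D(1+5x).\tag{28}$$

Both sectors reduce to the MSSM provided $x\ne\pm1/5$. Using $K_{\rm L}$ for each, we find

$$R=|x|^{4-n}\left|\frac{5+x}{1+5x}\right|^5.\tag{29}$$

For separated scales, $|x|\simeq|\kappa/(10\lambda)|(M_I/M_X)^2$. With $n=0$, Eq. (29) is a power law like Eq. (1), now derived from a complete vacuum. With four spectator $\mathbf{10}$'s the power cancels, and

$$\Lambda_D/\Lambda_V\to5^{5/9}\simeq2.45.\tag{30}$$

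The limit is approached quickly. For $|x|\le0.01$ the ratio lies between 2.38 and 2.52.

The limiting value is larger if we add a second $\mathbf{54}$ with superpotential $\frac14\operatorname{Tr}(\kappa'S'A^2+m'S'^2)$. Its VEV $s'=-\kappa'w^2/(10m')$ is common to both sectors, and it shifts $X$ without changing the quadratic for $s$. The octet entry becomes $a^2(\kappa^2m'+\kappa'^2m_6)$, while the other colored entries change only by factors of $m'$. When $m$ grows with the other parameters fixed, $m_6^D/m_6^V\to5$, so the octet supplies a further $5^3$. For $n=4$ we then have

$$\Lambda_D/\Lambda_V\to5^{8/9}\simeq4.18,\tag{31}$$

with no doublet–triplet tuning in either sector.

## VIII. Phenomenological constraints

The visible gauge couplings must unify. Let $K_1,K_2,K_3$ be the products in Eq. (5) formed with the three columns of indices in Table I. In the P vacuum of minimal Model I their moduli satisfy

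$$K_3:K_2:K_1=\frac{M_8^3M_T}{b^4}:\frac{(2M_8)^2}{b^6}:\frac{M_T^{2/5}}{b^{10}},\qquad M_8=5\kappa s,\quad M_T=20hs.\tag{32}$$

These are the thresholds of minimal supersymmetric $SU(5)$ with octet mass $M_8$, weak triplet mass $2M_8$ and color triplet mass $M_T$. Spectators only rescale $M_T$, by $2/3$ for a $\mathbf{10}$ and $81/64$ for a $\mathbf{120}$. One-loop unification thus fixes $M_T$ and $b^2M_8$, and constrains neither $R$ nor $M_I$. As in minimal $SU(5)$, dimension-five proton decay calls for heavy sfermions [18].

The seesaw triplet must lie above the superpartners, which requires $M_I\gtrsim10^{11}$ GeV for 100 TeV sfermions and couplings of order one. Within this range $M_I$ can be chosen to suit neutrino masses or leptogenesis. Above $M_X$ we have $B_{10}=-(11+n)$. For $\alpha\simeq1/25$ the Landau pole is beyond the Planck scale when $n=0$, and near $50M_X$ when $n=28$.

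Beyond one loop, the relation between holomorphic and canonical couplings [17] gives

$$\frac{8\pi^2}{g_V^2}-\frac{8\pi^2}{g_D^2}+3\ln\frac{g_V^2}{g_D^2}=\ln R+\sum_fT_f\ln\frac{Z_f^D}{Z_f^V}\tag{33}$$

at any scale where both sectors are described by the MSSM. The intermediate scale can reappear only through the quark wavefunction factors $Z_f$. For quark doublets, the summed Casimirs of the intermediate groups are $21/8$ in P and $17/8$ in L. For quark singlets they are $17/8$ in both. The leading gauge contribution to the last term is then $(3\alpha/2\pi)\ln(M_X/M_I)$, which changes $\Lambda_D/\Lambda_V$ by about 2.5% over five decades in $M_I$. This estimate omits Yukawa couplings and higher logarithms.

Our results have three main limitations. First, the superpotential is not the most general one allowed by its symmetries. Omitted terms such as $\bar CAC$ or $\bar C'C'$ would change $R$, although supersymmetric loops do not generate them. Planck-suppressed gauge kinetic terms with coefficients of order one would shift $\ln R$ by roughly $(8\pi^2/g^2)M_X/M_{Pl}$, and hence the ratio by 10–20%.

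Second, the factor $\xi$ depends on supersymmetry breaking, which we have not specified. The mirror symmetry does not enforce $\xi=1$. A dark weak scale larger than ours by $\zeta$ contributes $\zeta^{2/9}$, as long as three flavors remain light. For $\xi=1$ and a ratio near 5, the dark charm quark is only marginally heavy, which also affects the dark baryon mass.

Third, we have not supplied a mechanism for the two baryon asymmetries. A complete cosmology must also inflate away the domain walls of the broken $\mathbb Z_2$ and keep the dark photon and neutrinos sufficiently cold. Asymmetric reheating of two MSSM sectors has been studied in Ref. [19].

## IX. Conclusions

Asymmetric symmetry breaking relates the dark and visible confinement scales by sending two copies of one unified theory along different paths. We have carried this out completely for supersymmetric $SO(10)\times SO(10)$, with exact vacua that are necessarily asymmetric and that leave the MSSM in each sector.

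In Model I the intermediate scale and every coupling cancel from the ratio of holomorphic color scales, leaving $R=27(3/2)^n$. In Model II the doublets are light without tuning, and for $n=4$ the ratio approaches a fixed power of 5 as the scales separate. The contribution of grand unified symmetry breaking to the dark matter mass can therefore be calculated from the field content, with no breaking scale to adjust.

## Appendix A: Mass matrices

Let $I,J$ run over $\pm1,\dots,\pm5$, with $a_{-i}=-a_i$ and $s_{-i}=s_i$. In the basis of Section IV, $A_{IJ}=-A_{-J,-I}$ and $S_{IJ}=S_{-J,-I}$. For $I\ne\pm J$, write $(\alpha,\sigma)=(\delta A_{IJ},\delta S_{IJ})$ and $(\bar\alpha,\bar\sigma)=(\delta A_{JI},\delta S_{JI})$. Expanding Eq. (9) gives the term $(\bar\alpha,\bar\sigma)\,\mathcal N\,(\alpha,\sigma)^T$, with

$$\mathcal N=\begin{pmatrix}X+\frac\kappa2(s_I+s_J)&\frac\kappa2(a_I+a_J)\\[2pt]\frac\kappa2(a_I+a_J)&m+\lambda(s_I+s_J)\end{pmatrix}.\tag{A1}$$

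The F-terms state that $(X+\kappa s_I)a_I=0$ and that $\frac12\kappa a_I^2+ms_I+\lambda s_I^2$ is independent of $I$. Hence $\mathcal N$ annihilates $(a_I-a_J,\,s_I-s_J)$, as gauge invariance requires.

The components $(I,J)=(i,j)$ lie in $\mathbf{24}$'s of $SU(5)$ and do not mix with the spinors. For two color indices or two weak indices, $\det\mathcal N$ gives the $(8,1,0)$ and $(1,3,0)$ entries of Table I. One index of each kind gives $(3,2,-\frac56)$, with null vector $(a-b,5s)$. The $(1,1)$ element of Eq. (4) then reads $m_Q=\pm D\,(a-b)^2$.

The components $(i,-j)$ lie in the $\mathbf{10}$ of $A$ and the $\mathbf{15}$ of $S$. The $SU(5)$ $\mathbf{10}$ of a spinor is reached from its singlet by the root $e_i+e_j$, so $A+N_{1,2}$ has eigenvalue $p=a_i+a_j$ on it. Call these components of $C$ and $C'$ respectively $\varphi$ and $\varphi'$. Equation (10) contributes

$$\eta_1\bar\varphi'(v\alpha+p\varphi)+\eta_2(v\bar\alpha+p\bar\varphi)\varphi'.\tag{A2}$$

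In the basis $(\alpha,\sigma,\varphi,\varphi')$ the mass matrix is

$$\mathcal M=\begin{pmatrix}\mathcal N_{11}&\mathcal N_{12}&0&\eta_2v\\\mathcal N_{12}&\mathcal N_{22}&0&0\\0&0&0&\eta_2p\\\eta_1v&0&\eta_1p&0\end{pmatrix}.\tag{A3}$$

Its right and left null vectors are both $(p,\,s_i-s_j,\,-v,\,0)$, up to sign. Deleting the third row and column leaves the determinant $-\eta^2v^2\mathcal N_{22}$. The $(3,3)$ element of Eq. (4) therefore gives

$$D=\pm\eta^2\mathcal N_{22},\tag{A4}$$

for every $p$ and every nonzero $v$. This is the $(3,2,\frac16)$ entry. When $i$ and $j$ are of the same kind, $\mathcal N_{12}=0$ and $\sigma$ decouples. It gives the sextet with mass $m_6$ or the $(1,3,1)$ with mass $m_W$. The other three fields give $D=\pm\eta^2$ for $(\bar3,1,-\frac23)$ and $(1,1,1)$.

On the $\bar{\mathbf5}$ of a spinor, $A+N_{1,2}$ has eigenvalue $\Sigma-a_i$. This is $2(a+b)$ for triplets and $3a+b$ for doublets. These states pair only through $\bar C'C$ and $\bar CC'$, with determinant $-\eta^2(\Sigma-a_i)^2$. They do not mix with $H$. This completes Table I.

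For the singlets, use $\bar cc-v^2$ and $N_{1,2}-\Sigma/2$ as coordinates in Eq. (14). They pair with $Y,\bar c',c'$, while $c/\bar c$ is eaten. In the same way, the two brackets in Eq. (20) can replace $\chi$ and $\psi$ as coordinates, and they pair with $Y_1$ and $Y_2$. In Model I the remaining Hessian in $(a,b,s)$ has determinant $360\kappa^3a^2s$ in L and $-540\kappa^3b^2s$ in P. In Model II the Hessian in $(X,a,b,s)$ has determinant $2700\kappa a^2s(m-2\lambda s)$, and $m\ne2\lambda s$ because the two roots are distinct. All uneaten singlets are therefore massive.

A second $\mathbf{54}$ adds a row and column to Eq. (A1), with diagonal entry $m'$ and mixing $\frac12\kappa'(a_I+a_J)$ with $A$. It also replaces $\kappa s$ by $\kappa s+\kappa's'$ in $\mathcal N_{11}$. For the octet $\mathcal N_{11}=0$, so the determinant is $-a^2(\kappa^2m'+\kappa'^2m_6)$. In the sextet mass and in the cofactors used above, $\mathcal N_{22}$ becomes $m'\mathcal N_{22}$. The weak triplet and singlet determinants remain nonzero provided $\kappa s+\kappa's'\neq0$, which holds in both sectors for large $m$.
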